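\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\BSub}{BSub}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Dir}{Dir}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\G}{\mathcal{G}}

\title[Reconstructing orthoalgebras]{A short proof of the reconstruction of orthoalgebras from their Boolean subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harding, Heunen, Lindenhovius and Navara showed that a proper orthoalgebra is isomorphic to the orthoalgebra of directions of its poset of Boolean subalgebras. We give a short proof from the definitions. It needs neither Sachs' classification of dual modular subalgebras, nor a prior reconstruction of Boolean algebras, nor the existence of maximal Boolean subalgebras. We also give short proofs of their accompanying results on orthodomains and on morphisms. An example shows that the characterization of orthodomains requires one definition to be amended.
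\end{abstract}

\maketitle

\section{Introduction}

The yes--no questions about a quantum system cannot all be asked at once. Those belonging to one measurement context form a Boolean algebra, and these algebras overlap inside a larger structure, an \emph{orthoalgebra}~\cite{FGR}. The poset $\BSub(A)$ of Boolean subalgebras of an orthoalgebra $A$ records only which contexts refine which. Harding, Heunen, Lindenhovius and Navara~\cite{HHLN} rebuilt $A$ from this poset by means of order-theoretic objects called \emph{directions}. Our purpose is to give a simpler proof of their main theorem, with their definitions and in the same generality. Call $A$ \emph{proper} if every maximal Boolean subalgebra has more than four elements.

\begin{Theorem}[{\cite[Theorems 1 and 4.16]{HHLN}}]\label{main}
For every proper orthoalgebra $A$, the poset $\BSub(A)$ is an orthodomain with enough directions, and its directions form an orthoalgebra $\Dir(\BSub(A))$ isomorphic to $A$.
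\end{Theorem}

Each $a\in A$ gives a direction $d_a$ for the subalgebra $x=\{0,a,a',1\}$, and the issue is to show that $d_a$ and $d_{a'}$ are the only directions for $x$. The proof in~\cite{HHLN} starts from Sachs' classification~\cite{Sachs} of the dual modular elements in the subalgebra lattice of a Boolean algebra. From this it classifies the \emph{principal pairs}, which are the possible values of a direction, and reconstructs Boolean algebras. It then compares directions on maximal subalgebras supplied by Zorn's lemma.

We replace these steps by two observations, each with a proof of a few lines. First, a direction puts a sign on every cover of $x$, and its axioms alone force the signs at $y$ and $z$ to differ exactly when $y\vee z$ exists and $x$ is not dual modular beneath it. This condition does not mention the direction. Hence every direction for $x$ has the signs of $d_a$ or of $d_{a'}$, and we never need to know which elements are dual modular. Second, a direction with the signs of $d_a$ must contain $d_a$ componentwise, and the components of $d_a$ cannot be enlarged without enlarging their intersection.

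Let us place this among earlier work. Sachs~\cite{Sachs} proved that a Boolean algebra is determined by its subalgebra lattice. Harding and Navara~\cite{HN} extended this to orthomodular posets, and Constantin and D\"oring~\cite{CD} gave an explicit reconstruction of atomic orthomodular lattices. We take the language of splitting from~\cite{CD}. The device of combining a splitting of $a$ with one of $a'$ is from the proof of \cite[Theorem~4.1]{HN}. Closest to our first observation are \cite[Lemma~7.14]{HHLN} and a lemma of Harding and Lindenhovius \cite[Lemma~2.6]{HL}, which describe the signs in posets of height at most three. Both use the explicit form of the principal pairs, and both papers obtain the reconstruction from the proof outlined above. Our checks that $d_a$ satisfies the third axiom for directions, and that $a\mapsto d_a$ respects sums, follow~\cite{HHLN}.

There are two further main results in~\cite{HHLN}, and these also have short proofs. One describes the posets $\BSub(A)$ through a condition called \emph{tallness}, which refers to certain subsets closed under joins. We require closure under binary joins only. With arbitrary joins, as in \cite[Definition~5.1]{HHLN}, the statement fails (Example~\ref{counter}).

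\begin{Theorem}[{cf.~\cite[Theorem 2]{HHLN}}]\label{second}
Up to isomorphism, the posets $\BSub(A)$ with $A$ proper are exactly the tall orthodomains with enough directions. Each such orthodomain $X$ is isomorphic to $\BSub(\Dir(X))$.
\end{Theorem}

The other concerns the hypergraph $\G(A)$ formed by the Boolean subalgebras with $4$, $8$ and $16$ elements.

\begin{Theorem}[{\cite[Theorem 3]{HHLN}}]\label{third}
The functor $\G$ from orthoalgebras to orthohypergraphs is essentially surjective. If $A$ and $C$ have more than two elements, then $\G(A)\simeq\G(C)$ implies $A\simeq C$, and $\G$ is a bijection from the proper morphisms $A\to C$ to the proper morphisms $\G(A)\to\G(C)$.
\end{Theorem}

Sections~\ref{sec:boolean} and~\ref{sec:ortho} contain one elementary lemma each, and Section~\ref{sec:directions} completes the proof of Theorem~\ref{main}. Theorems~\ref{second} and~\ref{third} are proved in Sections~\ref{sec:char} and~\ref{sec:morphisms}. Section~\ref{sec:conclusion} has some closing remarks.

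\section{Subalgebras of Boolean algebras and principal pairs}\label{sec:boolean}

In a poset, $\down x$ and $\up x$ denote the sets of elements below and above $x$, and $\bot$ and $\top$ denote the least and greatest elements. An element is \emph{basic} if it is least or an atom. The subalgebras of a Boolean algebra $B$ form a lattice $\Sub(B)$, whose basic elements are the sets $x_a=\{0,a,a',1\}$. A \emph{Boolean domain} is a lattice isomorphic to some $\Sub(B)$; see~\cite{GKM} for an intrinsic description.

\begin{definition}\label{pp}
An element $x$ of a lattice is \emph{dual modular} if
\[
(x\vee y)\wedge z=x\vee(y\wedge z)\qquad\text{and}\qquad (w\vee x)\wedge y=w\vee(x\wedge y)
\]
whenever $x\le z$ and $w\le y$. A \emph{principal pair} for a basic element $x$ of a Boolean domain is a pair $(u,v)$ of dual modular elements with $u\wedge v=x$ and $u\vee v=\top$, such that $\top\in\{u,v\}$ or $x$ is not dual modular.
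\end{definition}

This is \cite[Definition~2.10]{HHLN} with its three cases combined. If one member of a principal pair for $x$ is $\top$, the other is $x$. So every principal pair $(u,v)$ for $x$ satisfies
\begin{equation}\label{trivial}
\top\in\{u,v\}\iff x\text{ is dual modular}.
\end{equation}
For $a\in B$, consider the subalgebra
\[
B^a=\{b\in B\mid b\le a\text{ or }b'\le a\}=\{b\in B\mid b\wedge a'\in\{0,a'\}\}.
\]

\begin{lemma}\label{boolean}
Let $a$ be an element of a Boolean algebra $B$.
\begin{enumerate}
\item $(B^a,B^{a'})$ is a principal pair for $x_a$ in $\Sub(B)$.
\item If subalgebras $u\supseteq B^a$ and $v\supseteq B^{a'}$ satisfy $u\cap v=x_a$, then $u=B^a$ and $v=B^{a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $B$ as a Boolean ring, and let $I$ be the ideal generated by $a$, so that $B^a=I+\{0,1\}$. For every subalgebra $y$, the sum $B^a+y=I+y$ is a subring, hence equals $B^a\vee y$. For $B^a\le z$ and $w\le y$, Dedekind's modular law for additive subgroups therefore gives
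\[
(B^a\vee y)\wedge z=B^a+(y\wedge z),\qquad (w\vee B^a)\wedge y=w+(B^a\wedge y).
\]
The left sides are subalgebras, so the sums on the right are joins. Thus $B^a$ is dual modular, and likewise $B^{a'}$.

The identity $b=(b\wedge a)\vee(b\wedge a')$ shows that $B^a\wedge B^{a'}=x_a$ and $B^a\vee B^{a'}=B$. If $a$ or $a'$ is basic in $B$, then $B^{a'}=B$ or $B^a=B$, and we are done. Otherwise $a=p\vee q$ and $a'=r\vee s$ with $p,q,r,s$ disjoint and nonzero. Let $w=x_{p\vee r}$, and let $y$ be the subalgebra with atoms $p,r,q\vee s$. Then $w<y\le w\vee x_a$ and $x_a\wedge y=\bot$, so $x_a$ violates the second identity of Definition~\ref{pp}.

(2) If $b\in u$, then $b\wedge a'$ lies in $u\cap B^{a'}\subseteq x_a$, so it is $0$ or $a'$. Hence $u=B^a$, and symmetrically $v=B^{a'}$.
\end{proof}

The statement of (1) is the easy part of \cite[Proposition~2.12]{HHLN}, and the test element $p\vee r$ appears in \cite[Proposition~3.3]{HN}.

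\section{Orthoalgebras}\label{sec:ortho}

\begin{definition}
An \emph{orthoalgebra} is a structure $(A,\oplus,{}',0,1)$ in which $\oplus$ is a commutative and associative partial operation, $a\oplus b=1$ holds exactly when $b=a'$, and $a\oplus a$ exists exactly when $a=0$. Elements are \emph{orthogonal} if their sum exists. A \emph{subalgebra} is a subset containing $0,1$ and closed under $'$ and existing sums. It is \emph{Boolean} if its operations are those of a Boolean algebra, with $\oplus$ the join restricted to disjoint pairs. The Boolean subalgebras form a poset $\BSub(A)$ under inclusion, whose maximal elements are the \emph{blocks}.
\end{definition}

We use freely the elementary laws $a''=a$, $0'=1$ and $a\oplus0=a$; see~\cite{FGR}. To \emph{split} an element is to write it as a sum of two nonzero elements.

\begin{lemma}\label{ortho}
Let $A$ be an orthoalgebra.
\begin{enumerate}
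\item If $p_1\oplus\dots\oplus p_n=1$, then the sums of subfamilies form a Boolean subalgebra $[p_1,\dots,p_n]$, whose atoms are the nonzero $p_i$.
\item For $y\in\BSub(A)$ we have $\down y=\Sub(y)$.
\item The covers of a finite $y\in\BSub(A)$ are the algebras obtained by splitting one atom of $y$, and every $z>y$ contains such a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Discard the zero terms. Two subsums are orthogonal exactly when their index sets are disjoint, since a common index $i$ would make $p_i\oplus p_i$ exist. Complementary index sets give complementary sums. So equal subsums have equal index sets, and the subsums form a copy of a power set.

(2) Clearly $\Sub(y)\subseteq\down y$. Let $v\le y$ and $a,b\in v$. Computing in $v$, write $a=p\oplus q$ and $b=p\oplus r$ with $q,r$ orthogonal. The meet of $a$ and $b$ in $y$ is then $p$, which lies in $v$. So $v\in\Sub(y)$.

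(3) If $z>y$, some atom of $y$ is not an atom of $z$, and so splits in $z$. Splitting an atom doubles the cardinality, and hence gives a cover.
\end{proof}

The basic elements of $\BSub(A)$ are the algebras $x_a=[a,a']$, and $A$ is proper exactly when each of them has a cover. A cover of $x_a$ either has the form $[p,q,a']$, and we say that it \emph{splits $a$}, or has the form $[a,r,s]$ and \emph{splits $a'$}. This includes the case $x_a=\bot$, where every cover splits~$1$.

\section{Directions and the reconstruction}\label{sec:directions}

The definitions in this section are those of \cite[Section~4]{HHLN}.

\begin{definition}
An \emph{orthodomain} is a poset with a least element and directed joins, in which every element is a join of atoms, atoms are compact, every $\down w$ is a Boolean domain, and an element covering two distinct atoms is their join. It is \emph{proper} if no basic element is maximal.
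\end{definition}

\begin{proposition}\label{domain}
$\BSub(A)$ is an orthodomain for every orthoalgebra $A$.
\end{proposition}

\begin{proof}
By Lemma~\ref{ortho}(2), each $\down w$ is a Boolean domain and inclusions preserve the Boolean operations. So directed unions are Boolean, and they are the directed joins. Atoms are finite, hence compact, and each $w$ is the union of the $x_a$ with $a\in w$. An element covering two distinct atoms has the form $[p,q,r]$, the two atoms being $x_p$ and $x_q$, and it lies in every subalgebra containing $p$ and $q$.
\end{proof}

\begin{definition}
A \emph{direction} for a basic element $x$ of an orthodomain $X$ is a map $d\colon\up x\to X^2$ satisfying the following.
\begin{itemize}
\item[(D1)] Each $d(w)$ is a principal pair for $x$ in $\down w$.
\item[(D2)] If $x\le y\le w$ and $d(w)=(u,v)$, then $d(y)=(y\wedge u,y\wedge v)$.
\item[(D3)] If $y,z$ cover $x$, with $d(y)=(y,x)$ and $d(z)=(x,z)$, then $y\vee z$ exists and covers $y$ and $z$.
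\end{itemize}
The set of all directions is $\Dir(X)$. We say that $X$ has \emph{enough directions} if it is proper and there is a direction for every basic element.
\end{definition}

If $y$ covers $x$, then by (D1) the value $d(y)$ is $(y,x)$ or $(x,y)$. Call $d$ \emph{positive} or \emph{negative} at $y$ accordingly. By (D2), if $y\le w$ and $d(w)=(u,v)$, then
\begin{equation}\label{sign}
d\text{ is positive at }y\iff y\le u,\qquad d\text{ is negative at }y\iff y\le v.
\end{equation}

\begin{definition}\label{operations}
Let $X$ have enough directions. The direction $d'$ is obtained by exchanging the components of $d$. The direction $0$ for $\bot$ is $w\mapsto(\bot,w)$, and $1=0'$. Sums are defined in the following cases only:
\begin{enumerate}
\item $d\oplus0=0\oplus d=d$;
\item $d\oplus d'=1$;
\item if $x,y,z$ are the three atoms beneath an element $w$ of height $2$, and $d,e$ are directions for $x,y$ that are negative at $w$, then $d\oplus e$ is the direction for $z$ that is positive at $w$.
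\end{enumerate}
\end{definition}

The proofs below show in particular that the direction in (3) exists and is unique.

\begin{lemma}\label{signs}
Two directions for the same basic element $x$ of an orthodomain have equal signs at all covers of $x$, or opposite signs at all covers of $x$.
\end{lemma}

\begin{proof}
Let $d$ be a direction for $x$, and let $y,z$ cover $x$. It suffices to see that whether $d$ has the same sign at $y$ and $z$ is independent of $d$. If $y\vee z$ does not exist, the signs agree by (D3). If $w=y\vee z$ exists, put $d(w)=(u,v)$. By~\eqref{sign} the signs agree exactly when $w\in\{u,v\}$, and by~\eqref{trivial} this says that $x$ is dual modular in $\down w$.
\end{proof}

Together with Proposition~\ref{domain}, the next result is Theorem~\ref{main}.

\begin{theorem}\label{reconstruction}
Let $A$ be a proper orthoalgebra. For $a\in A$ and $w\ge x_a$, put $d_a(w)=(w^a,w^{a'})$. Then $\BSub(A)$ has enough directions, and $a\mapsto d_a$ is an isomorphism from $A$ onto $\Dir(\BSub(A))$.
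\end{theorem}

\begin{proof}
\emph{Each $d_a$ is a direction.} Lemma~\ref{boolean}(1) gives (D1), and (D2) holds because $y^a=y\cap w^a$ for $x_a\le y\le w$. If a cover $y$ of $x_a$ splits $a$, then $y^a=y$ and $d_a$ is positive at $y$. If it splits $a'$, then $d_a$ is negative there. So the covers in (D3) are $[p,q,a']$ and $[a,r,s]$, and their join is $[p,q,r,s]$, which covers both. As $A$ is proper, there are enough directions. Moreover $d_a\ne d_{a'}$ because $x_a$ has a cover, so $a\mapsto d_a$ is injective.

\emph{There are no others.} Let $d$ be a direction for $x_a$. By Lemma~\ref{signs}, after exchanging $a$ and $a'$ if necessary, $d$ has the same signs as $d_a$. Let $w\ge x_a$ and $d(w)=(u,v)$. Each $b\in w$ with $0<b<a$ lies in the cover $[b,a\wedge b',a']\le w$ of $x_a$. This cover splits $a$, so $b\in u$ by~\eqref{sign}. Since $u$ is a subalgebra containing $x_a$, we get $w^a\subseteq u$. Symmetrically $w^{a'}\subseteq v$, and Lemma~\ref{boolean}(2) gives $d(w)=d_a(w)$.

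\emph{The operations correspond.} Clearly $d_0=0$, $d_1=1$ and $d_{a'}=(d_a)'$. A sum $a\oplus b$ exists in $A$ exactly when one summand is $0$, or $b=a'$, or $a,b$ are two atoms of an eight-element algebra $w=[a,b,c]$, in which case $a\oplus b=c'$. These match the three cases of Definition~\ref{operations}. Indeed, the directions for atoms beneath $w$ that are negative at $w$ are exactly $d_a,d_b,d_c$, and the direction for $x_c$ that is positive at $w$ is $d_{c'}$.
\end{proof}

\section{Characterizing the posets $\BSub(A)$}\label{sec:char}

Let $X^*$ denote the set of elements of height at most $3$ in an orthodomain $X$. In $\BSub(A)$ these are the algebras with at most $16$ elements.

\begin{definition}\label{shadow}
A \emph{shadow} of $X$ is a nonempty downset $S\subseteq X^*$ such that, whenever $y,z\in S$ have a join in $X$ that lies in $X^*$, this join lies in $S$. A shadow is itself an orthodomain. It is \emph{Boolean} if it is $\down x$ for a basic $x$, or if it has enough directions and $\Dir(S)$ is Boolean. Call $X$ \emph{tall} if every Boolean shadow $S$ has a join $m$, and $S=\down m\cap X^*$.
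\end{definition}

Write $D(S)$ for the set of directions of $X$ for basic elements of $S$, and put $D_w=D(\down w)$.

\begin{lemma}\label{restrict}
Let $X$ have enough directions. Each basic element has exactly two directions, and their signs are opposite. If $S$ is a shadow or a principal downset, and is a proper orthodomain, then $S$ has enough directions, $D(S)$ is closed under the operations, and restriction is an isomorphism $D(S)\to\Dir(S)$.
\end{lemma}

\begin{proof}
Directions restrict to shadows and to principal downsets, since these contain the joins required in (D3). Two directions for $x$ with the same signs agree at $x$ and its covers. They also agree at each non-basic $w>x$, by Theorem~\ref{reconstruction} applied to $\down w\simeq\Sub(B)$. So they are equal, and the first claim follows from Lemma~\ref{signs}. That claim applies to $S$ too, so restriction is bijective. The rest holds because $S$ contains the element $w$ of Definition~\ref{operations}(3) whenever it contains $x$ and $y$.
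\end{proof}

\begin{proposition}\label{embed}
If $X$ has enough directions, then $A=\Dir(X)$ is a proper orthoalgebra, and $w\mapsto D_w$ is an isomorphism from $X$ onto a downset of $\BSub(A)$ containing $\BSub(A)^*$.
\end{proposition}

\begin{proof}
Call $D_w$ a \emph{chart} when $w$ is not basic. In that case write $\down w=\Sub(B)$. Lemma~\ref{restrict} and Theorem~\ref{reconstruction} identify $D_w$ with $B$, and $D_v$ with $v$ for each $v\le w$.

Since $X$ is proper, every orthogonal pair of directions lies in a chart. So do $d,e,f$ whenever $(d\oplus e)\oplus f$ exists. If one of them is $0$, or $f=(d\oplus e)'$, this is the statement about pairs. Otherwise the two sums come from Definition~\ref{operations}(3), at elements $y$ and $z$ of height $2$. Then $d\oplus e$ is positive at $y$ and negative at $z$, so $y\vee z$ exists and $d,e,f\in D_{y\vee z}$.

As $\oplus$ is commutative, each instance of an orthoalgebra axiom can now be checked in a chart. So $A$ is an orthoalgebra, and it is proper because charts have at least eight elements. The sets $D_v$ are exactly the Boolean subalgebras of charts. They include every member of $\BSub(A)^*$, since such a member has the form $[d,e,f,g]$. Finally, $D_v\subseteq D_w$ is equivalent to $v\le w$, because $v$ is a join of atoms.
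\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $X$ have enough directions, and identify it with its image in $\BSub(A)$, where $A=\Dir(X)$. We claim that the Boolean shadows of $X$ are exactly the sets $\Sub(B)^*$ with $B\in\BSub(A)$. Those of the form $\down x$ with $x$ basic correspond to basic $B$, so we consider the others.

Given a Boolean shadow $S$, the subalgebra $B=D(S)$ is Boolean by Lemma~\ref{restrict}, and $S$ and $\Sub(B)$ have the same basic elements. Hence $S\subseteq\Sub(B)^*$. Equality follows, since every element of height $2$ or $3$ is the join of two smaller ones.

Conversely, let $y,z\in\Sub(B)^*$ have a join $w$ in $X$, with $w\in X^*$ and $w\ne y,z$. We show that $w\subseteq B$. If $y,z$ are basic, they generate a subalgebra of $B$ with at most $16$ elements, which belongs to $X$ and so contains $w$. Otherwise we may assume $y=[p,q,r\oplus s]$ and $w=[p,q,r,s]$. An element of $z\setminus y$, or its complement, has the form $t\oplus r$ with $t\in y$. So $r\in B$, and again $w\subseteq B$. Thus $\Sub(B)^*$ is a shadow, and it is Boolean by Lemma~\ref{restrict}. This proves the claim.

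An element $m\in X$ satisfies $\down m\cap X^*=\Sub(B)^*$ exactly when $m=B$, and it is then the join of $\Sub(B)^*$. So $X$ is tall exactly when the embedding of Proposition~\ref{embed} is onto. By Theorem~\ref{reconstruction}, any $\BSub(C)$ with $C$ proper has enough directions and its embedding is onto.
\end{proof}

In \cite[Definition~5.1]{HHLN}, a shadow must contain every element of $X^*$ that is the join of an arbitrary subset of it. This leaves too few shadows for Theorem~\ref{second} to hold.

\begin{example}\label{counter}
Let $Q=\{\pm1\}^3$ be the vertex set of a cube, and let $P$ consist of the four vertices whose coordinates have product $1$. Factor the group $\mathbb Z^P\times\mathbb Z^Q$ by the pairs $(-f|_P,f)$, where $f\colon Q\to\mathbb Z$ is the restriction of a real affine function. Identify sets with their indicator functions, and let $1$ be the class of $(P,\emptyset)$.

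If $(1-f|_P,f)$ is nonnegative, then $f$ takes the values $0,1$ on $P$. These values determine $f$, and their sum is even because $f(p)+f(-p)=\frac12\sum_Pf$. So the nonnegative representatives of $1$ are the eight pairs
\begin{equation}\label{tests}
(P\setminus F,F),\qquad\text{where $F$ is $\emptyset$, $Q$, or one of the six faces.}
\end{equation}
Let $A$ consist of the classes $g$ for which both $g$ and $g'=1-g$ have nonnegative representatives. Put $g\oplus h=g+h$ when this lies in $A$. No entry in~\eqref{tests} exceeds $1$, so the standard generators have nonzero classes and $g\oplus g$ exists only for $g=0$. Thus $A$ is a finite orthoalgebra. Each pair in~\eqref{tests} writes $1$ as a sum of generators, and so gives a Boolean subalgebra $B_F$. Every Boolean subalgebra lies in some $B_F$, as we see by adding nonnegative representatives of its atoms. In particular, $A$ is proper.

For a face $E$, let $a_E$ be the class of $(\emptyset,E)$. Adding $(P\setminus E,\emptyset)$ and comparing with~\eqref{tests} shows that its only other nonnegative representative is $(P\cap E,\emptyset)$. So $a_E\in B_F$ exactly when $F\in\{\emptyset,Q,E,-E\}$. Let $a,b,c$ be the elements given by the three faces at one vertex. They generate the $16$-element Boolean algebra $B_\emptyset$ and also the $256$-element Boolean algebra $B_Q$. Hence these two are incomparable, and they are the only Boolean subalgebras containing $a,b,c$.

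Now $X=\BSub(A)\setminus\{B_Q\}$ is a downset containing $\BSub(A)^*$. It is a proper orthodomain to which all the $d_g$ restrict, so $\Dir(X)\simeq A$ by the first claim of Lemma~\ref{restrict}. In $X$ we have $x_a\vee x_b\vee x_c=B_\emptyset$, so $\Sub(B_Q)^*$ is not a shadow in the sense of~\cite{HHLN}. Every other Boolean shadow is $\Sub(B)^*$ for some $B\in X$, so $X$ is tall in that sense. But $X\simeq\BSub(C)$ would give $C\simeq\Dir(X)\simeq A$, whereas $X$ has fewer elements than $\BSub(A)$.
\end{example}

\section{Hypergraphs and morphisms}\label{sec:morphisms}

The \emph{points}, \emph{lines} and \emph{planes} of $\G(A)$ are the Boolean subalgebras with $4$, $8$ and $16$ elements, and incidence is inclusion. An \emph{orthohypergraph} is a structure isomorphic to some $\G(A)$. Call two lines \emph{opposite} at a point $x$ if they are the only two lines through $x$ in some plane. In a plane $[p,q,r,s]$, the point $x_p$ is on three lines and $x_{p\oplus q}$ is on two. So lines are opposite at $x_a$ exactly when one splits $a$ and the other splits $a'$.

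A \emph{morphism} $f\colon A\to C$ of orthoalgebras preserves $'$ and existing sums. It maps $[p_1,\dots,p_n]$ onto $[f(p_1),\dots,f(p_n)]$. It induces the partial map $\G(f)\colon x_a\mapsto x_{f(a)}$ on points, where the value $\bot$ means undefined.

\begin{definition}
A \emph{morphism} $\alpha\colon\G(A)\to\G(C)$ is a partial map on points satisfying the following.
\begin{itemize}
\item[(M1)] On each line or plane $y$, it agrees with $\G(g)$ for some morphism $g\colon y\to C$, called a \emph{lift} on $y$.
\item[(M2)] If lines $l,m$ through $x$ are mapped onto lines opposite at $\alpha(x)$, then $l,m$ are opposite at $x$.
\end{itemize}
\end{definition}

This restates \cite[Definition~7.2]{HHLN}. A morphism on $y$ sends some atoms to $0$ and the others bijectively to the atoms of $\bot$, a point, a line or a plane. The diagrams (A1) and (A2) there list precisely the resulting maps on points. Condition (A3) there is (M2), since a lift on a plane is injective once its image contains two lines.

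Both conditions are stable under composition, and $\G(f)$ satisfies them. For (M2), note that if $f$ maps a line $l$ onto a line, then $l$ splits $a$ exactly when $f(l)$ splits $f(a)$. So $\G$ is a functor. From now on, $A$ and $C$ have more than two elements.

\begin{definition}
A morphism $f\colon A\to C$ is \emph{proper} if
\begin{itemize}
\item[(P1)] every $a\in A$ lies in a block $B$ with $|f(B)|>4$;
\item[(P2)] every orthogonal pair $a,b$ lies in a block $B$ with $f(B)\ne x_{f(a)}\cup x_{f(b)}$.
\end{itemize}
A morphism $\alpha\colon\G(A)\to\G(C)$ is \emph{proper} if
\begin{itemize}
\item[(P3)] every point lies in a line or plane whose image contains a line;
\item[(P4)] any two distinct collinear points $x,y$ lie in a line or plane whose image contains a point other than $\alpha(x),\alpha(y)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{grow}
\leavevmode
\begin{enumerate}
\item Let $f$ be a morphism on a Boolean algebra $B$. Each finite $y\in\Sub(B)$ with $f(y)\ne f(B)$ has a cover $z\subseteq B$ with $f(z)\ne f(y)$.
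\item A morphism $f\colon A\to C$ is proper exactly when $\G(f)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $c\in B$ with $f(c)\notin f(y)$. As $c$ is the sum of the elements $c\wedge p$ over the atoms $p$ of $y$, some $f(c\wedge p)$ is outside $f(y)$. Split this $p$ into $c\wedge p$ and $c'\wedge p$.

(2) It suffices to require (P1) for $a\ne0,1$, and (P2) for two atoms of a line, as any other orthogonal pair lies in a point and is covered by (P1). These conditions are (P3) and (P4) for $\G(f)$, with blocks in place of lines or planes. A line or plane extends to a block by Zorn's lemma. Conversely, inside a suitable block, apply (1) at most twice starting from $x_a$ to get (P3), and at most once starting from the line $x_a\vee x_b$ to get (P4).
\end{proof}

\begin{proposition}\label{lift}
Every morphism $\alpha\colon\G(A)\to\G(C)$ satisfying \textup{(P4)} equals $\G(f)$ for some morphism $f\colon A\to C$, and $\alpha$ determines $f$ on every line.
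\end{proposition}

\begin{proof}
Say that a lift $g$ on $y$ \emph{detects} $a\in y\setminus\{0,1\}$ if $g(y)\ne x_{g(a)}$. We claim that any two lifts $g,h$ detecting $a$ agree at $a$; compare \cite[Lemma~7.17]{HHLN}. By Lemma~\ref{grow}(1) we may assume that their domains are lines $l,m$ through $x_a$. Since $x_{g(a)}=x_{h(a)}$, the element $h(a)$ is $g(a)$ or $g(a)'$.

Suppose first that $l$ and $m$ split the same element, say $a$. Then $g(l)$ is a cover of $x_{g(a)}$ splitting $g(a)$, and $h(m)$ is one splitting $h(a)$. If $h(a)=g(a)'$, these covers are opposite lines, contrary to (M2). Suppose next that $l$ and $m$ are opposite, and let $k$ be a lift on the plane $l\vee m$. The image of a lift is determined by $\alpha$, so $k|_l$ and $k|_m$ detect $a$. The first case gives $g(a)=k(a)=h(a)$, proving the claim.

Every line $l$ lies in the domain of a lift that detects all of $l\setminus\{0,1\}$. If $\alpha$ maps $l$ onto a line, take a lift on $l$ itself. Otherwise the image of $l$ has at most one point, and (P4) puts $l$ in a plane with strictly larger image.

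For $x_a$ on a line, let $f(a)$ be the common value of the lifts detecting $a$. Put $f(0)=0$ and $f(1)=1$. On a point lying on no line, let $f$ be any morphism inducing $\alpha$ there. Then $f$ is a morphism on each point and each line, and every orthogonal pair lies in one of these. So $f$ is a morphism, and $\G(f)=\alpha$. Any other morphism inducing $\alpha$ restricts to lifts, and so agrees with $f$ on lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
Essential surjectivity holds by definition. Under (P3) every point is on a line, so Proposition~\ref{lift} and Lemma~\ref{grow}(2) give the bijection on proper morphisms. An isomorphism $\G(A)\to\G(C)$ satisfies (P4), so it is induced by a morphism $f$. This $f$ is bijective, because it induces a bijection on points and maps each point bijectively onto its image. Each line of $C$ is the isomorphic image of a line of $A$, so $f^{-1}$ also preserves sums.
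\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Dual modularity plays a small part in the reconstruction. It has to be checked for the values of $d_a$. After that it enters only through~\eqref{trivial}, which says that whether a principal pair contains $\top$ does not depend on the pair.

Example~\ref{counter} does not affect the description of orthodomains of height at most three in \cite[Theorem~5.18]{HHLN}, on which~\cite{HL} relies. If $X=X^*$ has enough directions, then Proposition~\ref{embed} gives $X\simeq\BSub(\Dir(X))^*$ directly.

\begin{thebibliography}{9}

\bibitem{CD}
C.~Constantin and A.~D\"oring, \emph{Reconstructing an atomic orthomodular lattice from the poset of its Boolean sublattices}, arXiv:1306.1950.

\bibitem{FGR}
D.~J. Foulis, R.~J. Greechie and G.~T. R\"uttimann, \emph{Filters and supports in orthoalgebras}, Internat. J. Theoret. Phys. \textbf{31} (1992), 789--807.

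\bibitem{GKM}
G.~Gr\"atzer, K.~M. Koh and M.~Makkai, \emph{On the lattice of subalgebras of a Boolean algebra}, Proc. Amer. Math. Soc. \textbf{36} (1972), 87--92.

\bibitem{HHLN}
J.~Harding, C.~Heunen, B.~Lindenhovius and M.~Navara, \emph{Boolean subalgebras of orthoalgebras}, Order \textbf{36} (2019), 563--609. Definitions and numbering are cited from arXiv:1711.03748.

\bibitem{HL}
J.~Harding and B.~Lindenhovius, \emph{Orthogeometries and AW*-algebras}, arXiv:1908.11401.

\bibitem{HN}
J.~Harding and M.~Navara, \emph{Subalgebras of orthomodular lattices}, Order \textbf{28} (2011), 549--563; arXiv:1009.4433.

\bibitem{Sachs}
D.~Sachs, \emph{The lattice of subalgebras of a Boolean algebra}, Canad. J. Math. \textbf{14} (1962), 451--460.

\end{thebibliography}

\end{document}
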